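# An elementary proof that entropy and escape rate are analytic on hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gouëzel proved that the entropy and the escape rate of a finitely supported admissible random walk on a nonelementary hyperbolic group depend analytically on the step distribution. We give a short proof of the full theorem by summing over paths with complex weights. It uses no boundary theory, no Ancona inequalities and no spectral perturbation theory. Its only inputs are the basic inequalities for Gromov products and Kesten's amenability criterion.

## 1. Introduction

Let $\Gamma$ be a nonelementary hyperbolic group with a finite symmetric generating set $S$, word distance $d$ and word length $|x|=d(e,x)$. A probability measure $\mu$ on $\Gamma$ is *admissible* if its support generates $\Gamma$ as a semigroup. Let $Z_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$. For finitely supported $\mu$, the escape rate and the entropy are

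$$
\ell(\mu)=\lim_{n\to\infty}\frac1n\,\mathbb E|Z_n|,\qquad
h(\mu)=-\lim_{n\to\infty}\frac1n\,\mathbb E\log\mu^{*n}(Z_n).
$$

By Kingman's theorem, these agree with the corresponding almost sure limits.

**Theorem** (Gouëzel [G, Theorem 1.1]). *Let $F\subset\Gamma$ be finite, and let $\mathcal A$ be the set of admissible probability measures with support contained in $F$. Then $\ell$ and $h$ extend to holomorphic functions on an open subset of $\mathbb C^F$ containing $\mathcal A$.*

The measures need not be symmetric, and their supports may be proper subsets of $F$.

### Previous work

On hyperbolic groups, continuity of $\ell$ and $h$ is due to Erschler and Kaimanovich [EK]. Ledrappier [L2] proved Lipschitz continuity, and Mathieu [M] obtained differentiability results. Before [G], analyticity was known in special cases. These include free groups [L1], the escape rate on surface groups [HMM], and the escape rate when the Busemann and Gromov boundaries coincide. The survey [GiL] proves the last of these and describes Gilch's results on free products. Differentiability is known in wider settings [MS, Ch]. To our knowledge, [G] contains the only previous proof of the full theorem.

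For $\ell$, that proof starts from an integral formula on the Busemann boundary. It derives a Doeblin–Fortet inequality on a Hölder space from a uniform law of large numbers for cocycles. It then applies Hennion's theorem, analyses the peripheral spectrum, and uses analytic perturbation theory.

For $h$, it also needs the Kaimanovich–Vershik formula, Ancona's identification of the Martin boundary, and the uniform strong Ancona inequalities of [GoL]. It realizes the Martin kernel as a fixed point of a nonlinear operator on a weighted Hölder space, estimates the differential of this operator, and applies the implicit function theorem.

### What is new

The contribution of this paper is a proof that needs none of these tools. Its two halves are independent.

**Entropy (§3).** Let $G_\lambda=\sum_k\lambda^{*k}$ be the Green function of a complex measure $\lambda$. We show that

$$
G_\lambda(awb)G_\lambda(w)-G_\lambda(aw)G_\lambda(wb)
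$$

exhibits exponential cancellation when $w$ is long. Pairs of paths that meet cancel by exchanging tails, and hyperbolicity forces most pairs to meet. An induction on word length then shows that all the functions $\lambda\mapsto G_\lambda(x)$ are zero-free on one common complex neighborhood. The entropy is an explicit, uniformly convergent series in their logarithms, given in (13).

**Escape rate (§4).** The expected increment of a horofunction at the $n$th step is a polynomial in the measure. For a well-chosen horofunction, a coupling argument shows that these polynomials converge uniformly on a complex neighborhood.

### Borrowed ideas

The tail exchange is Fomin's [Fo]. The expression of entropy as the speed of $-\log G_\mu$ comes from [BP, BHM]. Deducing absence of zeros from decay of correlations is a familiar strategy in statistical mechanics [DS, LSS]. For positive weights, Proposition 5 is a form of the strong Ancona inequality [GoL], proved here by a different method.

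Our choice of horofunction is a finite version of Gouëzel's use of a minimal subset of the Busemann boundary. Lemma 7 rests on the locality of the word metric, as in [Ca, G]. Running a contraction argument with complex weights goes back at least to Peres [P]. A related coupling, with positive weights, is used for limit theorems in [AS]. Everything we use from the works credited in these two paragraphs is proved below.

## 2. Preliminaries

Write $B(z,r)$ for closed balls in $\Gamma$, and $B_r=B(e,r)$. A ball of radius $r$ has at most $V^r$ elements, where $V=|S|+1$. The Gromov product is

$$
(x|y)_z=\tfrac12\big(d(x,z)+d(y,z)-d(x,y)\big).
$$

We use the following classical facts.

**Hyperbolicity** [GH]. The group $\Gamma$ is nonamenable, and there is $\delta\ge1$ such that, for all $x,y,z,u\in\Gamma$,

$$
(x|y)_z\ge\min\{(x|u)_z,(u|y)_z\}-\delta,\qquad d(z,[x,y])\le (x|y)_z+\delta. \tag{1}
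$$

Here $[x,y]$ is the vertex set of any geodesic from $x$ to $y$.

**Kesten's criterion** [K]. On a countable nonamenable group, convolution by a symmetric probability measure with generating support has norm less than $1$ on $\ell^2$.

### Two reductions

Give $\mathbb C^F$ the norm $\|\lambda\|=\sum_g|\lambda(g)|$, and let $\mathcal M$ be the complex hyperplane $\sum_g\lambda(g)=1$.

*It suffices to extend $\ell$ and $h$ to a ball of $\mathcal M$ around each $\mu_0\in\mathcal A$.* Indeed, $\mathcal A$ is convex. If two such balls meet, their intersection contains a point of $\mathcal A$, and hence a nonempty relatively open set of probability measures with support $F$. By the identity theorem, the two extensions agree on the intersection. The extensions therefore glue, and composing with $\lambda\mapsto\lambda/\sum_g\lambda(g)$ gives the theorem.

*We may assume $e\in F$ and $\mu_0(e)>0$.* Indeed, the affine map $\mu\mapsto(\delta_e+\mu)/2$ halves both $\ell$ and $h$. To see this, note that the new walk at time $n$ has the law of $Z_J$, where $J$ is an independent binomial variable with parameters $(n,1/2)$. Conditioning on $J$ changes the Shannon entropy by at most $\log(n+1)$.

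Fix such a $\mu_0$. Let $U$ be an open ball of $\mathbb C^F$ centered at $\mu_0$, which we shrink finitely many times. For $\lambda\in U$ we always write

$$
\nu=|\lambda|.
$$

Note that $\nu\in U$. All constants are uniform in $\lambda\in U$, and $C$ may change from line to line.

### Heat kernel bounds

Let $\check\mu_0(g)=\mu_0(g^{-1})$. Since $\mu_0(e)>0$, Kesten's criterion applies to $\check\mu_0*\mu_0$. Hence convolution by $\mu_0$ has norm less than $1$ on $\ell^2(\Gamma)$. For small $U$, convolution by $\nu$ then has norm at most some $\rho<1$. Choose $\alpha>0$ with $\sigma:=V^\alpha\rho<1$. For all $x,z\in\Gamma$ and $k,r\ge0$ we obtain

$$
\nu^{*k}(x)\le\rho^k,\qquad \nu^{*k}\big(B(z,r+\alpha k)\big)\le V^r\sigma^k. \tag{2}
$$

### Paths

Fix an integer $D\ge1$ with $F\subset B_D$. A *path* of length $m\ge0$ is a sequence $\omega=(\omega_0,\dots,\omega_m)$ with $d(\omega_t,\omega_{t+1})\le D$. Its weight is

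$$
\lambda(\omega)=\prod_{t<m}\lambda(\omega_t^{-1}\omega_{t+1}),
$$

where $\lambda=0$ outside $F$. Thus $|\lambda(\omega)|=\nu(\omega)$.

The next lemma is Frink's chain argument [Fr], familiar from the construction of visual metrics. Put $q=2^{-1/(2\delta)}$.

**Lemma 1.** *For every $z\in\Gamma$ and every path $\omega$ of length $m\ge1$,*

$$
q^{(\omega_0|\omega_m)_z}\le 2q^{-D}\sum_{t<m}q^{d(z,\omega_t)}.
$$

*Proof.* Put $f(x,y)=q^{(x|y)_z}$. By (1), $f(x,y)\le\sqrt2\max\{f(x,u),f(u,y)\}$. We show by induction on $m$ that $f(\omega_0,\omega_m)\le2\Sigma$, where $\Sigma=\sum_{t<m}f(\omega_t,\omega_{t+1})$.

Split the path into an initial piece, one step, and a final piece, so that each outer piece contributes at most $\Sigma/2$ to the sum. Discard pieces of length zero. On the endpoints of each remaining piece, $f$ is at most $\Sigma$. This is clear for the single step, and follows by induction for the outer pieces. At most two applications of the inequality for $f$ now give $f(\omega_0,\omega_m)\le2\Sigma$.

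Finally, $(\omega_t|\omega_{t+1})_z\ge d(z,\omega_t)-D$. ∎

## 3. The entropy

By (2), the Green function $G_\lambda(x)=\sum_{k\ge0}\lambda^{*k}(x)$ is holomorphic in $\lambda\in U$. Write

$$
G_\lambda(x,y)=G_\lambda(x^{-1}y)=\sum_{\omega:x\to y}\lambda(\omega).
$$

This sum over paths converges absolutely.

For $A\subset\Gamma$, let $N_A(\omega)$ be the number of times $t\ge1$ with $\omega_t\in A$. Define the penalized Green function

$$
G^A_\nu(x,y)=\sum_{\omega:x\to y}\nu(\omega)\,2^{-N_A(\omega)}.
$$

These penalized weights are multiplicative under concatenation, and $G^\varnothing_\nu=G_\nu$.

For each $s\in S$, fix a path from $e$ to $s$ with positive $\mu_0$-weight. After shrinking $U$, all translates of these paths have penalized weight at least some $\kappa\in(0,1)$, whatever $A$ is. Attaching such translates at both ends of a path gives the Harnack inequalities

$$
G^A_\nu(x',y')\ge\kappa^{d(x,x')+d(y,y')}G^A_\nu(x,y),\qquad G^A_\nu(x,y)\ge\kappa^{d(x,y)}. \tag{3}
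$$

### 3.1. Paths with nearby endpoints tend to meet

Fix $K$ with $\rho^K\le\kappa/2$. Let $w\in\Gamma$ with $n=|w|>2D$. A *crossing* is a path from $B_D$ to $B(w,D)$. It is *short* if its length is at most $Kn$, and *long* otherwise. The constants below do not depend on $w$.

By (2) and (3), for all $x\in B_D$, $y\in B(w,D)$ and $A\subset\Gamma$,

$$
\sum_{\omega:x\to y\ \text{long}}\nu(\omega)\le\frac{\rho^{Kn}}{1-\rho}\le C\,2^{-n}G^A_\nu(x,y). \tag{4}
$$

**Lemma 2.** *There is an integer $R$ such that, for any two short crossings $\gamma$ and $\omega$, at least $n/(4R+2)$ distinct vertices of $\omega$ lie within distance $2R$ of $\gamma$.*

*Proof.* Let $m$ be the length of $\omega$. For $z\in[e,w]$ we have $(\omega_0|\omega_m)_z\le2D$. By Lemma 1,

$$
1\le2q^{-3D}\sum_{t<m}q^{d(z,\omega_t)}.
$$

Sum this over those $z\in[e,w]$ at distance more than $R$ from $\omega$. A ball of radius $j$ contains at most $2j+1$ vertices of a geodesic, so the number of such $z$ is at most

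$$
2q^{-3D}Kn\sum_{j>R}(2j+1)q^j.
$$

Choose $R$ so that this is at most $n/4$. The same bound holds for $\gamma$. Hence at least $n/2$ vertices of $[e,w]$ are within distance $R$ of both paths. Each vertex of $\omega$ is within distance $R$ of at most $2R+1$ of them. ∎

**Lemma 3.** *There is $c>0$ such that the following holds for all sufficiently large $n$. If $A$ is the vertex set of a short crossing, $x\in B_D$ and $y\in B(w,D)$, then*

$$
G^A_\nu(x,y)\le2^{1-cn}G_\nu(x,y).
$$

*Proof.* Choose a random path from $x$ to $y$ with probability proportional to its penalized weight, and write $\mathbf E$ for expectation. The expected number of visits to a vertex $v$ is

$$
I(v)=\frac{G^A_\nu(x,v)\,G^A_\nu(v,y)}{G^A_\nu(x,y)}.
$$

By (3), $I(v)\le\kappa^{-4R}I(u)$ whenever $d(u,v)\le2R$. By (4), the path is short with probability at least $1/2$ when $n$ is large. Lemma 2 therefore gives

$$
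\frac{n}{8R+4}\le\sum_{v:\,d(v,A)\le2R}I(v)\le V^{2R}\kappa^{-4R}\sum_{u\in A}I(u).
$$

Thus $\mathbf EN_A\ge cn-1$ for a constant $c>0$. By Jensen's inequality,

$$
\frac{G_\nu(x,y)}{G^A_\nu(x,y)}=\mathbf E\,2^{N_A}\ge2^{cn-1}. \qquad ∎
$$

### 3.2. Paths that meet cancel

The *loop erasure* $\mathrm{LE}(\omega)=(\gamma_0,\gamma_1,\dots)$ of a path $\omega$ is defined as follows. Set $\gamma_0=\omega_0$, and let $\gamma_{i+1}$ be the vertex that follows the last visit of $\omega$ to $\gamma_i$. Stop when that visit is the end of $\omega$. The result is a path with the same endpoints as $\omega$ and no greater length. After its last visit to $\gamma_i$, the path $\omega$ avoids $\gamma_0,\dots,\gamma_i$.

**Lemma 4** (Fomin [Fo, Theorem 6.1]). *Expand*

$$
G_\lambda(x,y)G_\lambda(x',y')-G_\lambda(x,y')G_\lambda(x',y)
$$

*as a signed sum over pairs of paths $(\omega,\omega')$ starting at $x$ and $x'$ respectively. The pairs for which $\omega'$ meets $\mathrm{LE}(\omega)$ contribute zero in total.*

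*Proof.* Given such a pair, let $i$ be the least index with $\gamma_i$ on $\omega'$. Cut both paths just after their last visits to $\gamma_i$, and exchange the tails.

Neither tail meets $\gamma_0,\dots,\gamma_i$. So the loop erasure of the new first path still begins with $\gamma_0,\dots,\gamma_i$. The new second path still contains $\gamma_i$ and avoids $\gamma_0,\dots,\gamma_{i-1}$. The cutting times are also unchanged, so the operation is an involution. It preserves $\lambda(\omega)\lambda(\omega')$ and exchanges the two endpoints. Hence it matches these terms of the first product with those of the second. ∎

**Proposition 5.** *There are $C>0$ and $\theta\in(0,1)$ such that, for all $\lambda\in U$, $w\in\Gamma$ and $a,b\in B_D$,*

$$
\big|G_\lambda(awb)G_\lambda(w)-G_\lambda(aw)G_\lambda(wb)\big|\le C\theta^{2|w|}\,G_\nu(aw)G_\nu(wb).
$$

*Proof.* By (3), the values of $G_\nu$ at $w$, $aw$, $wb$ and $awb$ agree up to bounded factors. Since $|G_\lambda|\le G_\nu$, we may assume that $n=|w|$ is large.

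Apply Lemma 4 with $x=e$, $x'=a^{-1}$, $y=w$ and $y'=wb$. It remains to bound the total $\nu$-weight of the pairs of crossings in which $\omega'$ avoids $\mathrm{LE}(\omega)$.

By (4), the pairs with $\omega$ long have total weight at most $C2^{-n}G_\nu(w)^2$.

If $\omega$ is short, then $\mathrm{LE}(\omega)$ is a short crossing. Let $A$ be its vertex set. Paths avoiding $A$ are not penalized, so by Lemma 3 the possible $\omega'$ have total weight at most $C2^{-cn}G_\nu(w)$. Summing over $\omega$ gives at most $C2^{-cn}G_\nu(w)^2$. ∎

### 3.3. The Green function has no zeros

For $\varphi:\Gamma\to\mathbb R$, put

$$
\Delta\varphi(a,w,b)=\varphi(awb)-\varphi(aw)-\varphi(wb)+\varphi(w).
$$

For any $g_1,\dots,g_n\in\Gamma$,

$$
\varphi(g_1\cdots g_n)=\varphi(e)+\sum_{i=1}^n\big(\varphi(g_i)-\varphi(e)\big)+\sum_{1\le i<j\le n}\Delta\varphi(g_i,\;g_{i+1}\cdots g_{j-1},\;g_j). \tag{5}
$$

Indeed, the double sum telescopes, first in $j$ and then in $i$. Whenever the denominator is nonzero, put

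$$
Q_\lambda(a,w,b)=\frac{G_\lambda(awb)\,G_\lambda(w)}{G_\lambda(aw)\,G_\lambda(wb)}.
$$

**Proposition 6.** *After shrinking $U$, we have $G_\lambda(x)\ne0$ for all $\lambda\in U$ and $x\in\Gamma$. Moreover,*

$$
|Q_\lambda(a,w,b)-1|\le C\theta^{|w|}\qquad(w\in\Gamma,\ a,b\in B_D). \tag{6}
$$

*Proof.* Fix $\varepsilon\in(0,1]$ with $\theta\exp(2\varepsilon)\le1$. For a given $\lambda$, set

$$
\psi(x)=\log\frac{G_\nu(x)}{|G_\lambda(x)|}\in[0,\infty],
$$

and call $x$ *good* if $\psi(x)\le\varepsilon(|x|+1)$.

Suppose that $a,b\in B_D$ and that $aw$ and $wb$ are good. Then Proposition 5, applied to $\lambda$ and to $\nu$, gives

$$
|Q_\lambda(a,w,b)-1|\le C_1\theta^{|w|},\qquad |Q_\nu(a,w,b)-1|\le C_1\theta^{|w|}, \tag{7}
$$

for a fixed constant $C_1$. It therefore suffices to show that every $x$ is good.

Choose an integer $N$, and then $\eta$, such that

$$
4C_1\sum_{k\ge N}\theta^k\le\frac\varepsilon2,\qquad \eta=\frac{\varepsilon}{4N+2}. \tag{8}
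$$

Since $\psi=0$ when $\lambda=\mu_0$, we can shrink $U$ so that $\psi\le\eta$ on the finite set $B_{N+1}$. Its elements are then good.

Now let $n=|x|\ge N+2$, and assume that all shorter elements are good. Write $x=s_1\cdots s_n$ with $s_i\in S$. Then (7) applies to every triple $(s_i,\,s_{i+1}\cdots s_{j-1},\,s_j)$ with $i<j$. For $i=1$ and $j=n$ it gives $|Q_\lambda-1|\le1/8$, so $G_\lambda(x)\ne0$. Thus $\psi$ is finite on all subwords of $s_1\cdots s_n$, and we may apply (5) to it.

For each $k$, at most $n$ triples have a middle word of length $k$. For these triples,

$$
\Delta\psi=\log Q_\nu-\log|Q_\lambda|\le
\begin{cases}2\eta&\text{if }k<N,\\ 4C_1\theta^k&\text{if }k\ge N.\end{cases} \tag{9}
$$

The first bound holds because $0\le\psi\le\eta$ on $B_{N+1}$. The second follows from (7) and the inequality $\big|\log|1+u|\big|\le2|u|$ for $|u|\le1/2$. By (5), (8) and (9),

$$
\psi(x)\le\eta+n\big(\eta+2N\eta+\varepsilon/2\big)\le\varepsilon(n+1).
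$$

So $x$ is good. ∎

### 3.4. A series for the entropy

Let $\mu\in U\cap\mathcal A$. Since $G_\mu\ge\mu^{*n}$, Jensen's inequality and (2) give

$$
0\le\mathbb E\log\frac{G_\mu(Z_n)}{\mu^{*n}(Z_n)}
\le\log\sum_{x\in B_{Dn}}G_\mu(x)
\le\log\sum_{k\ge0}\min\{1,V^{Dn}\rho^k\}=O(\log n). \tag{10}
$$

Hence $h(\mu)=-\lim\frac1n\mathbb E\log G_\mu(Z_n)$.

For $\lambda\in U$, use the principal logarithm to define

$$
q_k(\lambda)=\sum_{a,b\in F}\ \sum_{w\in\Gamma}\lambda(a)\,\lambda^{*k}(w)\,\lambda(b)\,\log Q_\lambda(a,w,b).
$$

This is a finite sum. By (6), $|Q_\lambda-1|\le1/2$ outside a fixed finite set of triples. The remaining $Q_\lambda(a,w,b)$, and the ratios $G_\lambda(a)/G_\lambda(e)$ for $a\in F$, are positive at $\mu_0$. Shrink $U$ so that they stay in a compact subset of the open right half-plane.

All these logarithms are then holomorphic on $U$, and $|\log Q_\lambda(a,w,b)|\le C\theta^{|w|}$. Splitting the sum according to whether $|w|\le\alpha k$, and using (2), we get

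$$
|q_k(\lambda)|\le C\sum_w\nu^{*k}(w)\theta^{|w|}\le C\Big(\sigma^k+\big(\|\lambda\|\theta^\alpha\big)^k\Big). \tag{11}
$$

Shrink $U$ so that $\sup_U\|\lambda\|\theta^\alpha<1$. Then $\sum_kq_k$ converges absolutely and uniformly on $U$.

Finally, apply (5) to $\varphi=\log G_\mu$ and the increments of the walk. Taking expectations gives

$$
\mathbb E\log G_\mu(Z_n)=\log G_\mu(e)+n\sum_{a\in F}\mu(a)\log\frac{G_\mu(a)}{G_\mu(e)}+\sum_{k=0}^{n-2}(n-k-1)\,q_k(\mu). \tag{12}
$$

Divide by $n$ and let $n\to\infty$:

$$
\boxed{\;h(\mu)=-\sum_{a\in F}\mu(a)\log\frac{G_\mu(a)}{G_\mu(e)}-\sum_{k\ge0}q_k(\mu).\;} \tag{13}
$$

The right side defines a holomorphic function on $U$. This proves the theorem for $h$. ∎

## 4. The escape rate

This section uses only §2. The letters $R$, $c$ and $\theta$ denote new constants.

A *horofunction* is a function $\beta:\Gamma\to\mathbb Z$ such that, for every $r$, there is $y$ with $|y|\ge r$ and $\beta=d(\cdot,y)-|y|$ on $B_r$. The following properties come directly from the definition.

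- Horofunctions are $1$-Lipschitz and vanish at $e$.
- By a diagonal argument, horofunctions exist, and every sequence of them has a subsequence converging pointwise to a horofunction.
- If $\beta$ is a horofunction, so is its translate $\beta_x(g)=\beta(xg)-\beta(x)$.
- Every sphere about $e$ contains a point $z$ with $\beta(z)=-|z|$. Take $z\in[e,y]$, with $y$ as in the definition.

### 4.1. A horofunction is determined locally along most paths

Fix $r_0\ge0$ with

$$
2q^{-D}\sum_{t\ge0}q^{r_0+\alpha t}<q^\delta.
$$

For $z\in\Gamma$ and a path $\omega$ starting at $e$, let $\tau_z$ be the first time $t$ with $d(z,\omega_t)\le r_0+\alpha t$. Put $\tau_z=\infty$ if there is none.

Let $p_{z,t}$ be the total $\nu$-weight of the paths from $e$ of length $t$ with $\tau_z=t$. By (2), $p_{z,t}\le V^{r_0}\sigma^t$. Also, $p_{z,t}=0$ unless $|z|\le r_0+(D+\alpha)t$. Therefore

$$
\sum_{t\ge0}p_{z,t}\,\sigma^{-t/2}\longrightarrow0\quad\text{as }|z|\to\infty,\text{ uniformly on }U. \tag{14}
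$$

**Lemma 7.** *Let $\beta$ be a horofunction with $\beta(z)=-|z|$. Let $x=\omega_t$ be a vertex of a path from $e$, with $1\le t\le\tau_z$. Then*

$$
\beta(x)=\min_{v\in B(z,2\delta)}\big(d(x,v)+\beta(v)\big).
$$

*Proof.* Lemma 1 and the choice of $r_0$ give $(e|x)_z>\delta$. Choose $y$ such that $\beta=d(\cdot,y)-|y|$ on $\{x\}\cup B(z,2\delta)$. Then $(e|y)_z=0$, so the first inequality in (1) forces $(x|y)_z\le\delta$. By the second, $[x,y]$ meets $B(z,2\delta)$. Hence $d(x,y)$ is the minimum of $d(x,v)+d(v,y)$ over this ball. ∎

**Corollary 8.** *For every horofunction $\beta$ and every $\mu\in U\cap\mathcal A$, we have $\frac1n\mathbb E\beta(Z_n)\to\ell(\mu)$.*

*Proof.* We always have $0\le|Z_n|-\beta(Z_n)\le2Dn$. Take $z$ with $\beta(z)=-|z|$. Since $d(x,v)+\beta(v)\ge|x|-2|v|$, Lemma 7 gives $|Z_n|-\beta(Z_n)\le2|z|+4\delta$ on the event $\tau_z=\infty$. Thus

$$
\limsup_{n\to\infty}\frac1n\mathbb E\big[|Z_n|-\beta(Z_n)\big]\le2D\sum_tp_{z,t}.
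$$

By (14), the right side tends to $0$ as $|z|\to\infty$. ∎

### 4.2. Choosing the horofunction

Fix an integer $R$ such that the sum in (14) is at most $1/2$ whenever $|z|=R$. Given a horofunction $\beta$, the *type* of $x\in\Gamma$ is the restriction of $\beta_x$ to $B_{R+2\delta}$. Only finitely many types are possible. Fix a horofunction $\beta$ with as few types as possible.

*There is $L$ such that every ball of radius $L$ contains all the types of $\beta$.* Otherwise, some type would be missing from balls $B(x_k,k)$ with $k\to\infty$. A subsequential limit of the translates $\beta_{x_k}$ would have only types of $\beta$, and would miss this one. This contradicts minimality.

### 4.3. Coupling

From now on, let $\lambda\in U\cap\mathcal M$. Define

$$
u_n(x)=\sum_\omega\lambda(\omega)\big(\beta_x(\omega_{n+1})-\beta_x(\omega_n)\big),\qquad
o_n=\sup_{x,x'\in\Gamma}|u_n(x)-u_n(x')|,
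$$

where $\omega$ runs over the paths from $e$ of length $n+1$. Each $u_n(x)$ is a polynomial in $\lambda$, bounded in modulus by $D\|\lambda\|^{n+1}$. Splitting paths at time $t$ gives

$$
u_{n+t}(x)=\sum_g\lambda^{*t}(g)\,u_n(xg). \tag{15}
$$

**Proposition 9.** *After shrinking $U$, there are $M>0$ and $\theta\in(0,1)$ such that $o_n\le M\theta^n$ for all $n\ge0$ and $\lambda\in U\cap\mathcal M$.*

*Proof.* Since $\mu_0$ is admissible and $\mu_0(e)>0$, there is $T\ge1$ with $\mu_0^{*T}>0$ on $B_L$. Choose $c\in(0,1)$ and shrink $U$ so that

$$
|\lambda^{*T}(g)\,\lambda^{*T}(e)|\ge4c\quad(g\in B_L),\qquad \|\lambda\|^{2T}\le1+c.
$$

Choose $\theta<1$ with $\theta\ge\sqrt\sigma$ and $\theta^T\ge1-c$. Then choose $M$ so that the desired bound holds for $n<T$. We assume the bound at all indices up to $n$, and prove it at $n+T$.

*Points of the same type.* Suppose that $x$ and $x'$ have the same type. Choose $z$ with $|z|=R$ and $\beta_x(z)=-R$. The horofunctions $\beta_x$ and $\beta_{x'}$ agree on $B(z,2\delta)$. By Lemma 7, they agree along any path from $e$ up to and including time $\tau_z$. So the paths with $\tau_z>n$ contribute nothing to $u_n(x)-u_n(x')$.

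Group the other paths according to their initial segment $\pi$ up to time $t=\tau_z\le n$. The group with initial segment $\pi$ contributes

$$
\lambda(\pi)\big(u_{n-t}(x\pi_t)-u_{n-t}(x'\pi_t)\big).
$$

By the induction hypothesis and the choice of $R$,

$$
|u_n(x)-u_n(x')|\le\sum_{t\le n}p_{z,t}\,o_{n-t}\le M\theta^n\sum_tp_{z,t}\,\sigma^{-t/2}\le\tfrac12M\theta^n. \tag{16}
$$

*Arbitrary points.* Since $\lambda$ has total mass $1$, equation (15) gives, for any $x$ and $x'$,

$$
u_{n+T}(x)-u_{n+T}(x')=\sum_{g,g'}\lambda^{*T}(g)\,\lambda^{*T}(g')\,\big(u_n(xg)-u_n(x'g')\big).
$$

Each difference on the right has modulus at most $M\theta^n$, and the moduli of the coefficients sum to at most $1+c$.

By §4.2, there is $g\in B_L$ such that $xg$ has the same type as $x'$. The term indexed by $(g,e)$ has a coefficient of modulus at least $4c$, and (16) halves the bound on its difference. Hence

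$$
o_{n+T}\le(1+c-2c)M\theta^n\le M\theta^{n+T}. \qquad ∎
$$

By (15) and Proposition 9,

$$
|u_{n+1}(e)-u_n(e)|=\Big|\sum_g\lambda(g)\big(u_n(g)-u_n(e)\big)\Big|\le\|\lambda\|M\theta^n.
$$

So the polynomials $\lambda\mapsto u_n(e)$ converge uniformly on $U\cap\mathcal M$, and their limit is holomorphic.

For $\lambda=\mu\in U\cap\mathcal A$ we have $u_n(e)=\mathbb E\beta(Z_{n+1})-\mathbb E\beta(Z_n)$. By Corollary 8, the Cesàro means of this sequence tend to $\ell(\mu)$. The holomorphic limit therefore equals $\ell(\mu)$ at $\mu$. This proves the theorem for $\ell$ and completes the proof. ∎
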